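# Connectivity Is Easier than Spanning Forest in Bounded-Deletion Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the connected components of an $n$-vertex simple graph can be computed in one pass over a stream with at most $k$ edge deletions using $O(n\log n+n\log^3k)$ bits, with failure probability $n^{-c}$ for any fixed $c$. Up to $2^{O(\log^{1/3}n)}$ deletions therefore cost nothing asymptotically. Throughout this range the optimal space is $\Theta(n\log n)$, as in insertion-only streams.

The optimal space for a spanning forest is known to be $\Theta(n\log n\log^2k)$ at constant error. Connectivity is thus asymptotically easier than spanning forest whenever $\omega(1)\le k\le n^{o(1)}$. The gap reaches $\log^{2/3}n$ at constant error and $\log^{4/3}n$ at inverse-polynomial error.

For larger $k$ we do not prove a matching lower bound. We show that improving the term $n\log^3k$ would also improve on the Ahn–Guha–McGregor sketch for connectivity under arbitrarily many deletions, in the one-way communication model.

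## 1 Introduction

A graph streaming algorithm reads a sequence of edge updates once and must answer a question about the final graph from a small memory. Deletions make this harder, and the bounded-deletion model measures by how much. It caps their number at $k$, so that $k=0$ is the insertion-only model and large $k$ approaches the turnstile model. The model has been studied for maximal matching by Khanna, Konrad, and Dark [KKD25]. Cheung, Hsiang, Huang, Lin, and Tsai [CHHLT26] and, independently, Chao, Cen, Ma, and Wang [CCMW26] recently determined the space needed for a spanning forest. We study the question that such a forest is usually computed to answer: which vertices are connected?

**Definition 1 (Bounded-deletion model).** The algorithm is given $n$ and $k$. It makes one pass over a sequence of updates to an initially empty graph on $[n]$. An update inserts an absent edge or deletes a present one. At most $k$ updates are deletions, and deleted edges may return.

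In the standard randomized settings, connectivity and spanning forest have had the same bounds.

- In insertion-only streams, both take $\Theta(n\log n)$ bits [SW15].
- In distributed sketching, both take $\Theta(\log^3n)$ bits per vertex [NY19, Yu21].
- In turnstile streams, the best algorithm known for both is the $O(n\log^3n)$-bit sketch of Ahn, Guha, and McGregor (AGM) [AGM12]. It is optimal for spanning forests [NY19].

With $1\le k\le n^2$ deletions, a spanning forest takes $\Theta(n\log n\log^2k)$ bits at constant error and $\Theta(n\log^2n\log(1+k/\log n))$ bits at error $n^{-c}$ [CHHLT26]. In both regimes, any growing number of deletions increases the space. Our main result shows that connectivity behaves differently.

**Theorem 2.** *Fix $c>0$. For all $n\ge2$ and $k\ge1$, a randomized single-pass algorithm outputs the partition of the final graph into connected components with probability at least $1-n^{-c}$, using*
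$$O_c\big(n\log n+n\log^3k\big)$$
*bits of space.*

Combining this with the insertion-only lower bound [SW15] gives a tight bound over a large range of $k$.

**Corollary 3.** *For $k\le2^{O(\log^{1/3}n)}$ and every failure probability $n^{-c}\le\delta\le1/3$, the optimal space for deciding connectivity, and for reporting all components, is $\Theta(n\log n)$ bits.*

| Failure probability | Deletion bound | Spanning forest (optimal) | Components (Theorem 2) | Ratio |
|---|---|---|---|---|
| Constant | General $k$ | $n\log n\log^2k$ | $n\log n+n\log^3k$ | $\min\{\log^2k,\frac{\log n}{\log k}\}$ |
| Constant | $2^{\log^{1/3}n}$ | $n\log^{5/3}n$ | $n\log n$ | $\log^{2/3}n$ |
| $n^{-c}$ | $k\le\log n$ | $nk\log n$ | $n\log n$ | $k$ |
| $n^{-c}$ | $2^{\log^{1/3}n}$ | $n\log^{7/3}n$ | $n\log n$ | $\log^{4/3}n$ |
| Both | $n^{\Theta(1)}$ | $n\log^3n$ | $n\log^3n$ | $1$ |

*Table 1: Space in bits, up to constant factors.*

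Two earlier lines of work determine connectivity without recovering edges. Cycle-space sampling [PrT11, DP21], combined with a spanning forest of the inserted edges, gives $O(n\log n+nk)$ bits. This explains the third row of Table 1, but it stays within $O(n\log n)$ only for $k=O(\log n)$. For deterministic oracles, Parter and Tzalik [PT26] and Khanna, Putterman, and Sudan showed that $\widetilde O(n^{7/4})$ bits determine the components after any set of failures, although finding a surviving edge needs $\Omega(n^2)$ bits; see [YL26]. Those oracles use more space than the randomized spanning-forest algorithms above.

Beyond the range of Corollary 3, we have no unconditional matching lower bound. We can, however, tie the remaining term to the case of unbounded deletions. In the one-way problem $\mathsf{CONN}_N$, Alice holds a graph on $[N]$. Bob holds a set of its edges to delete and a set of absent edges to insert, and must decide whether the result is connected. The AGM sketch gives $\mathsf R^\to(\mathsf{CONN}_N)=O(N\log^3N)$.

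**Theorem 4.** *Let $2\le N<n$ and $\binom N2\le k$. Deciding connectivity with at most $k$ deletions and error at most $1/3$ requires*
$$\Omega\Big(n\log n+\frac nN\,\mathsf R^\to(\mathsf{CONN}_N)\Big)$$
*bits. In particular, if AGM is optimal for $\mathsf{CONN}_N$, then Theorem 2 is optimal for all $k\le n^2$.*

### 1.1 Technical Overview

As in [CHHLT26], we keep a spanning forest of all edges ever inserted. The deletions break it into pieces, at most $2k$ of which need attention. An AGM-style contraction joins them using $O(\log k)$ rounds and $O(\log k)$ sampling levels. Each level stores the name of an edge, which takes $\Theta(\log n)$ bits. We reduce the names to $O(\log k)$ bits.

**Short names.** Hashing the endpoints is not enough. If a sampled edge ends in one of two huge pieces, a short hash of its endpoint does not say which. We instead split the forest online into clusters of size $k^{O(1)}$, only $O(k)$ of which are touched by deletions. For an edge $uv$ between clusters, we choose a *proxy* for $v$ inside the cluster of $u$. If the cluster of $v$ is untouched, the proxy is very likely connected to $v$ through stored edges. The decoder then only needs to recognize vertices of touched clusters, and short hashes suffice for that.

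The proxy must be recomputable when the edge is deleted. We obtain it from a path in a forest that only grows. There is one such forest for each pair of colors in a random coloring of the clusters.

**Large cuts.** With $O(\log k)$ sampling levels, we can handle only cuts of size $k^{O(1)}$. The algorithm of [CHHLT26] treats larger cuts with additional forests of $\Theta(n\log n)$ bits each. We treat them by recording which vertices of a cluster are linked through proxies. One such record takes $O(\log k)$ bits per vertex.

**High probability.** Short names and short checksums fail with probability $k^{-O(1)}$. Repeating the algorithm would bring back the factor $\log n$, so we allow a few mistakes instead. With probability $1-n^{-c}$, only $O(\log n/\log k)$ queries are wrong and only $O(\log n)$ groups of pieces remain unresolved. The decoder tries all polynomially many corrections. A single $O(\log n)$-bit fingerprint per vertex checks the results.

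The clusters are an online variant of Frederickson's tree partition [Fre85]. The colorings are in the spirit of vertex sampling for fault tolerance [DK11, GMT15], and the final check is cycle-space sampling [PrT11]. We do not optimize constants.

### 1.2 Applications

Let $S(n,k)=n\log n+n\log^3k$.

- **Continuous monitoring.** For $k\le n^2$, increasing $c$ and taking a union bound shows that $O(S(n,k))$ bits report the components after every update. The correct answer is unique, so this also holds against an adversary that sees the reported partitions.
- **Bipartiteness.** A graph is bipartite exactly when its double cover has twice as many components [AGM12]. This can be tested in $O(S(n,k))$ bits.
- **Minimum spanning tree weight.** For weights in $[1,\Lambda]$, component counts at geometric thresholds give a $(1+\varepsilon)$-approximation [CRT05, AGM12]. This takes $O((1+\varepsilon^{-1}\log\Lambda)S(n,k))$ bits when there are polynomially many thresholds.
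- **Fault-tolerant oracles.** The state after inserting a graph is a Monte Carlo oracle of $O(S(n,f))$ bits for $f$ edge failures, queried by endpoints alone. Compare the $O(n\log^2n)$-word oracle of Duan and Pettie [DuP20] for unrestricted failures.

## 2 Preliminaries

**Notations.** Logarithms are to base two, and $\log k$ in an asymptotic bound means $\log(2k)$. For a graph $G$ and a vertex set $C$, let $\delta_G(C)$ be the set of edges with exactly one endpoint in $C$. We call $C$ *closed* if $\delta_G(C)=\varnothing$.

**Graph Streams.** The stream is fixed independently of the algorithm's randomness. We write $G$ for the final graph and $D$ for the set of edges deleted at least once. Space includes random seeds and the memory used for decoding.

**Probability.** We use the following case of Finner's inequality [Fin92].

**Fact 5.** *Let $f_1,\dots,f_q$ be nonnegative functions of independent random variables, where each variable is an argument of at most two of the functions. Then $\mathbb E\prod_jf_j\le\prod_j(\mathbb Ef_j^2)^{1/2}$.*

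**Communication Complexity.** $\mathsf R^\to$ denotes public-coin one-way communication complexity with error $1/3$. We use the compression theorem of Harsha, Jain, McAllester, and Radhakrishnan [HJMR10].

**Fact 6.** *For jointly distributed $(A,M)$, there is a public-coin protocol in which Alice, given $A$, sends $O(\mathbf I(A;M)+1)$ bits in expectation, and Bob obtains a sample from the law of $M$ given $A$.*

## 3 Randomized Upper Bound

Fix $c\ge1$. Round $k$ up to a power of two with $k\ge c_0\log n$, where $c_0\ge2^{10}$ is a sufficiently large constant depending on $c$. This changes $\log n+\log^3k$ by at most a constant factor.

If $k^{80}>n$, we run AGM. It has error $n^{-c}$ in $O_c(n\log^3n)=O_c(n\log^3k)$ bits [AGM12; NY19, Appendix A]. We therefore assume $k^{80}\le n$ and set
$$r=k^8,\qquad P=k^7,\qquad s=rP=k^{15},\qquad H=k^{70},$$
$$R=\lceil80\ln(2k)\rceil,\qquad L=1+79\log k,\qquad t=\Big\lceil\frac{(c+4)\log n}{\log k}\Big\rceil,\qquad g=\lceil80(c+4)\ln n\rceil .$$
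Note that $R,L,t\le k$.

### 3.1 Overview

During the stream, the algorithm stores $D$ and maintains five structures:

1. a forest and its clusters (Section 3.2);
2. pair forests, which define the proxies (Section 3.3);
3. local partitions (Section 3.4);
4. sketches with short names (Appendix A.1);
5. one long fingerprint per vertex (Appendix A.2).

At the end, the first three structures give a partition into *initial groups*, each contained in a component of $G$. All but at most $2k$ of them are already known to be components. We call the others, and the groups formed by merging them, *live*.

> **Decoding procedure**
>
> 1. For every set $J\subseteq[R]\times[2k]$ with $|J|\le t$:
>    - Start from the initial groups and perform $R$ rounds. In round $j$, number the live groups by their least vertices. Query the $a$-th group for a pair of vertices, unless $(j,a)\in J$. Then merge live groups along the returned pairs.
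>    - Test whether each live group is closed. If at most $g$ groups fail, test every union of the failing groups.
> 2. Report two vertices as connected exactly when they lie in the same tree of the forest and no set that passed a test separates them.

This section shows that few edges join different initial groups and that these edges have short names. Appendix A analyzes the queries and completes the proof of Theorem 2.

### 3.2 The historical backbone

Let $F$ be the forest obtained by keeping each inserted edge that joins two of its trees. Edges are never removed from $F$. The trees of $F-D$ are the *pieces*.

A tree of $F$ with no edge in $D$ is a component of $G$. A tree with $d\ge1$ edges in $D$ has $d+1\le2d$ pieces. So the trees that meet $D$ contain at most $2k$ pieces in total.

Call a tree of $F$ *small* if it has fewer than $s$ vertices. A *cluster* consists of a set of vertices that it *owns* and a subtree of $F$ containing them, called its *support*.

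**Lemma 7.** *Clusters can be maintained deterministically in $O(n\log n)$ bits so that, at all times:*

- *(a) A vertex has an owner exactly when its tree is not small. Owners never change. Vertices that share a small tree receive the same owner, if they ever receive one.*
- *(b) There are at most $n/s$ clusters, and each owns at most $4s^2$ vertices.*
- *(c) Every edge of $F$ lies in at most two supports.*

*Proof.* A cluster $X$ is created from a subtree of $F$, its *core*. At that moment, every vertex of the core starts a one-vertex subtree, called an *open bush* of $X$. The support of $X$ is its core together with all its bushes.

We keep the invariant that the open bushes partition the owned vertices. A new edge $e$ of $F$ is handled as follows.

- If $e$ joins two small trees into a tree that is not small, this tree becomes the core of a new cluster, which owns its vertices.
- If $e$ joins a small tree $T$ to an owned vertex $w$, we add $T$ and $e$ to the open bush containing $w$. The cluster of that bush becomes the owner of $T$. If the bush now has at least $s$ edges, it stops being open and becomes the core of a new cluster. Its vertices keep their owners.
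- In all other cases, nothing changes.

These rules preserve the invariant and give (a).

A bush has at most $2s-2$ edges, and a core has at most $2s-1$ vertices. A cluster has one bush per core vertex, so it owns at most $(2s-1)+(2s-1)(2s-2)\le4s^2$ vertices.

Charge a core of the first kind to its vertices. Charge a core of the second kind to the vertices added to it while it was an open bush. Each core receives at least $s$ vertices. Each vertex is charged only once, for the step in which it obtained its owner. This proves (b).

An edge enters at most one bush and at most one core, which gives (c). All of this information takes $O(\log n)$ bits per vertex and per edge of $F$. ∎

At the end of the stream, a cluster is *broken* if its support contains an edge of $D$ or it owns an endpoint of an edge of $D$. Otherwise it is *intact*. At most $4k$ clusters are broken, and the vertices of an intact cluster lie in a single piece.

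Let $W$ consist of the vertices owned by broken clusters and the vertices of small trees containing an endpoint of an edge of $D$. The decoder knows $W$, and
$$|W|\le4k\cdot4s^2+ks\le17k^{31}.\tag{1}$$

### 3.3 Proxies

Call an inserted edge *external* if, once $F$ and the clusters have been updated, its endpoints have different owners. The endpoints of any other inserted edge share an owner or a small tree. By Lemma 7(a), an edge never changes its status.

Before the stream, we draw a *pool* of $P$ independent *members*. Member $i$ consists of a coloring $\chi_i$ of the cluster identifiers with colors in $[r]$ and a hash function $h_i:[n]\to[H]$. Both are uniform and pairwise independent.

For each member $i$ and each unordered pair $\{a,b\}$ of colors, possibly equal, we maintain a *pair forest*. Its nodes are the clusters of color $a$ or $b$. Suppose an external edge $uv$ is inserted, with owners $X\ni u$ and $Y\ni v$. For each $i$, we store $uv$ in the pair forest of $\{\chi_i(X),\chi_i(Y)\}$ if $X$ and $Y$ are not yet connected there. Stored edges are never removed.

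The forest now contains a unique path from $X$ to $Y$, and this path never changes. Define the *proxy* $\pi_i(u,v)$ as the endpoint in $X$ of the first edge of this path. For an edge that is not external, set $\pi_i(u,v)=u$. In either case, the same proxy can be recomputed at any later time.

Let $K$ consist of the edges of $F$ and of all pair forests that are not in $D$. Then $K$ is a subgraph of $G$ known to the decoder.

**Lemma 8.** *Let $uv$ be an external edge with owners $X\ni u$ and $Y\ni v$, where $Y$ is intact. Suppose that no broken cluster other than $X$ has color $\chi_i(X)$ or $\chi_i(Y)$. Then $v$ and $\pi_i(u,v)$ are connected in $K$.*

*Proof.* Every cluster after $X$ on the path from $X$ to $Y$ has one of these two colors, so it is intact. Each edge of the path thus has an endpoint in an intact cluster and is not in $D$. The vertices of each intact cluster are connected in $F-D$. ∎

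Member $i$ is *good* for an edge $uv$ of $G$ if both of the following hold.

- The function $h_i$ is injective on $W\cup\{u,v\}$.
- If $uv$ is external with owners $X$ and $Y$, then no broken cluster other than $X$ and $Y$ has color $\chi_i(X)$ or $\chi_i(Y)$.

Otherwise the member is *bad* for $uv$.

**Lemma 9.** *With probability at least $1-n^{-c-2}$, at most a $2k^{-5}$ fraction of the pool is bad for each edge of $G$.*

*Proof.* The clusters and $W$ depend only on the stream. By (1), a member is bad for a fixed edge with probability at most
$$\binom{|W|+2}{2}\Big/H+\frac{8k}{r}\le k^{-5}.$$
Members are independent and $k^{-5}P=k^2$. By a Chernoff bound, more than $2k^2$ of them are bad with probability at most $e^{-k^2/3}\le n^{-c-4}$. Take a union bound over the edges. ∎

### 3.4 The initial groups

For each of the first $t$ members, we maintain a *local partition* $\mathcal L_i$ of the vertices, initially into singletons. When an external edge $uv$ is inserted and the owner of $v$ has $\chi_i$-color $1$, we merge the classes of $u$ and $\pi_i(u,v)$. We do the same with $u$ and $v$ exchanged. Every nonsingleton class lies inside one cluster, so $\mathcal L_i$ takes $O(\log k)$ bits per vertex.

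Call a member $i\le t$ *safe* if the broken clusters have distinct $\chi_i$-colors, none equal to $1$. The decoder can check this.

For a safe member, every merge joins vertices that are connected in $G$. This is immediate when the owner of $u$ is intact. Suppose it is broken. The owner of $v$ has color $1$ and so is intact, which implies $uv\in G$. Lemma 8 then connects $v$ to $\pi_i(u,v)$.

The *initial groups* form the finest partition that splits no edge of $K$ and no class of $\mathcal L_i$ for a safe $i$. Each initial group is a union of pieces and lies in one component of $G$. The live groups are those in trees of $F$ that meet $D$, and there are at most $2k$ of them. Let $Z$ be the set of edges of $G$ joining different initial groups.

**Lemma 10.** *With probability at least $1-2n^{-c-2}$, the conclusion of Lemma 9 holds, every edge of $Z$ has an endpoint in $W$, and $|Z|\le k^{79}$.*

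*Proof.* Assume the conclusion of Lemma 9, and let $uv\in Z$. Its endpoints lie in different pieces of one tree of $F$. If this tree is small, both endpoints are in $W$.

Otherwise both endpoints have owners. Suppose that both owners are intact. They are distinct, since an intact cluster lies in one piece. For a good member $i$, Lemma 8 connects $v$ in $K$ to $\pi_i(u,v)$, which lies in the piece of $u$. This contradicts $uv\in Z$. So $uv$ has an endpoint in $W$.

For $x\in W$ and a piece $Q$, call $(x,Q)$ *heavy* if $x$ has neighbors in at least $r^2$ intact clusters inside $Q$. Fix a heavy pair and a member $i\le t$.

- The member is unsafe with probability at most $\big(\binom{4k}{2}+4k\big)/r\le10k^{-6}$.
- By Chebyshev's inequality, none of these clusters has color $1$ with probability at most $1/r$.

If neither event occurs, let $v$ be a neighbor of $x$ in such a cluster of color $1$. Then $\mathcal L_i$ joins $x$ to $\pi_i(x,v)$, and Lemma 8 connects this proxy to $v$ in $K$. So $x$ and $Q$ lie in the same initial group.

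Each member fails to achieve this with probability at most $1/k$, and all $t$ members fail with probability at most $k^{-t}\le n^{-c-4}$. Hence, except with probability $n^{-c-2}$, every heavy pair lies inside an initial group.

In that event, a vertex of $W$ has at most $r^2\cdot4s^2$ edges of $Z$ to the vertices outside $W$ in any one piece. Its tree has at most $2k$ pieces. Therefore
$$|Z|\le|W|^2+|W|\cdot2k\cdot4r^2s^2\le289k^{62}+136k^{78}\le k^{79}.\qquad∎$$

For an edge $e=uv$ with $u<v$, define its *name under member $i$* as
$$\operatorname{name}_i(e)=\big(i,\;h_i(u),\;h_i(v),\;h_i(\pi_i(u,v)),\;h_i(\pi_i(v,u))\big).$$
A name has $O(\log k)$ bits. To *decode* it, look up the two endpoint hashes in $h_i(W)$.

- If both are found, return the two corresponding vertices.
- If exactly one is found, return that vertex and the vertex of $W$ matching its proxy hash.
- If neither is found, or a lookup that is needed fails or is ambiguous, return nothing.

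**Lemma 11.** *Assume the event of Lemma 10. If $e\in Z$ and $i$ is good for $e$, then decoding $\operatorname{name}_i(e)$ returns one vertex from each of the two initial groups joined by $e$.*

*Proof.* Since $h_i$ is injective on $W\cup\{u,v\}$, the lookups find exactly the endpoints in $W$. If both endpoints are in $W$, we are done.

Otherwise, say $u\in W$ and $v\notin W$. Then $u$ has a broken owner and $v$ has an intact one. The proxy $\pi_i(u,v)$ has the same owner as $u$, so it is in $W$ and is found. By Lemma 8 it lies in the initial group of $v$. ∎

## 4 Randomized Lower Bound

Sun and Woodruff [SW15] proved that deciding connectivity with constant error takes $\Omega(n\log n)$ bits even without deletions. This gives Corollary 3 and the first term of Theorem 4. For the second term, we use the standard INDEX embedding, which [CHHLT26] applied to spanning forests.

*Proof of Theorem 4.* After constant-factor amplification, suppose that an algorithm uses $C$ bits and has error at most $1/10$. Set aside one vertex $z$, and form $q=\lfloor(n-1)/N\rfloor$ disjoint blocks of $N$ other vertices.

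Fix a distribution on inputs to $\mathsf{CONN}_N$. Insert independent graphs $A_1,\dots,A_q$, drawn from Alice's marginal, into the blocks. Let $M$ consist of the resulting memory state and the algorithm's random string. By independence,
$$\sum_j\mathbf I(A_j;M)\le\mathbf I(A_1\dots A_q;M)\le C.$$
So some block $j$ has $\mathbf I(A_j;M)\le C/q$.

Alice treats her input as $A_j$ and uses Fact 6 to let Bob sample $M$. Bob applies his updates to block $j$, making at most $\binom N2\le k$ deletions. He then joins $z$ to one vertex of block $j$ and to every other vertex outside that block. The final graph is connected exactly when his instance is.

Truncating Alice's message at ten times its expected length adds at most $1/10$ to the error. Since the input distribution was arbitrary, Yao's principle gives $\mathsf R^\to(\mathsf{CONN}_N)=O(C/q+1)$. As $C=\Omega(n)$, this proves the bound. For the last assertion, take $N=\Theta(\sqrt k)$. ∎

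## References

- **[AGM12]** K. J. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. SODA 2012.
- **[CCMW26]** Z. Chao, J. Cen, H. Ma, H. Wang. Space-optimal algorithms for spanning forests in dynamic streams at every confidence level: with and without deletion constraints. arXiv:2611.04365.
- **[CHHLT26]** T.-M. Cheung, Y. Hsiang, S.-E. Huang, P.-T. Lin, M.-T. Tsai. Space-optimal spanning tree algorithms in bounded-deletion streams. arXiv:2611.41602.
- **[CRT05]** B. Chazelle, R. Rubinfeld, L. Trevisan. Approximating the minimum spanning tree weight in sublinear time. SIAM J. Comput., 2005.
- **[DK11]** M. Dinitz, R. Krauthgamer. Fault-tolerant spanners: better and simpler. PODC 2011.
- **[DP21]** M. Dory, M. Parter. Fault-tolerant labeling and compact routing schemes. PODC 2021.
- **[DuP20]** R. Duan, S. Pettie. Connectivity oracles for graphs subject to vertex failures. SIAM J. Comput., 2020.
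- **[Fin92]** H. Finner. A generalization of Hölder's inequality and some probability inequalities. Ann. Probab., 1992.
- **[Fre85]** G. N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. SIAM J. Comput., 1985.
- **[GMT15]** S. Guha, A. McGregor, D. Tench. Vertex and hyperedge connectivity in dynamic graph streams. PODS 2015.
- **[HJMR10]** P. Harsha, R. Jain, D. McAllester, J. Radhakrishnan. The communication complexity of correlation. IEEE Trans. Inf. Theory, 2010.
- **[JST11]** H. Jowhari, M. Sağlam, G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. PODS 2011.
- **[KKD25]** S. Khanna, C. Konrad, J. Dark. Streaming maximal matching with bounded deletions. ICALP 2025.
- **[NY19]** J. Nelson, H. Yu. Optimal lower bounds for distributed and streaming spanning forest computation. SODA 2019.
- **[PrT11]** D. Pritchard, R. Thurimella. Fast computation of small cuts via cycle space sampling. ACM Trans. Algorithms, 2011.
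- **[PT26]** M. Parter, E. Tzalik. Deterministic fault-tolerant connectivity oracles with subquadratic space. arXiv:2611.06857.
- **[SW15]** X. Sun, D. P. Woodruff. Tight bounds for graph problems in insertion streams. APPROX/RANDOM 2015.
- **[YL26]** Z. Yao, S. Liu. Polynomial-time decoding of deterministic connectivity sketches under arbitrary valid edge deletions. arXiv:2612.25880.
- **[Yu21]** H. Yu. Tight distributed sketching lower bound for connectivity. SODA 2021.

## A Proof of the randomized upper bound

Throughout Sections A.1 and A.3, we fix a pool for which the event of Lemma 10 holds. This fixes the initial groups and $Z$.

### A.1 Outgoing-edge recovery

We use a standard $\ell_0$-sampler [JST11] that carries a short name. For each round $j\in[R]$, independently draw a $k^{79}$-wise independent hash function. It assigns to every vertex pair $e$ a uniform string of $O(\log k)$ bits, which we read as three independent parts:

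- $L$ level bits, where $e$ belongs to level $\ell\in[L]$ if the first $\ell$ of them are zero;
- a *salt* $\sigma_e$, uniform in a fixed set of $k^7$ nonzero elements of the field of order $2k^7$;
- a member $i_e\in[P]$.

Since $|Z|\le k^{79}$, the strings of the edges in $Z$ are fully independent.

The *record* of $e$ in this round is $\big(\sigma_e,\ \sigma_e^3,\ \operatorname{name}_{i_e}(e)\big)$. For every round and level, each vertex stores the XOR of the records of its present incident edges at that level. Names never change, so a deletion exactly cancels the corresponding insertion.

To query a set $C$ in round $j$, XOR the stored values over $C$. At each level, this leaves the XOR of the records of the edges of $\delta_G(C)$ at that level. A level *passes* if its first two fields $(y,y')$ satisfy $y\ne0$ and $y'=y^3$. The query decodes the name field of the first level that passes. It returns nothing if no level passes.

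An empty level never passes, and a level with one edge always does. Let $C$ be a union of initial groups, so that $\delta_G(C)\subseteq Z$. Call $C$ *faulty* in the round if either of the following holds.

- Some level with at least two edges of $\delta_G(C)$ passes.
- Some level has exactly one edge $e$ of $\delta_G(C)$, and $i_e$ is bad for $e$.

Call $C$ *successful* if it is not faulty and some level has exactly one edge of $\delta_G(C)$.

By Lemma 11, a successful query returns a pair that joins the same two initial groups as some edge of $\delta_G(C)$. A query that is neither faulty nor successful returns nothing.

**Lemma 12.** *A fixed union $C$ of initial groups is faulty with probability at most $k^{-4}$. If $C$ is not closed, it is successful with probability at least $1/10$.*

*Proof.* Condition on the level bits. A level with at least two edges passes only if
$$\Big(\sum_e\sigma_e\Big)^3+\sum_e\sigma_e^3=\sum_{e\ne f}\sigma_e^2\sigma_f$$
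vanishes, where the identity uses characteristic two. This is a nonzero polynomial of degree three in independent salts. By the Schwartz–Zippel lemma, it vanishes with probability at most $3k^{-7}$.

The levels are nested, so all levels with exactly one edge contain the same edge. Its member is bad with probability at most $2k^{-5}$. Thus $C$ is faulty with probability at most $3Lk^{-7}+2k^{-5}\le k^{-4}$.

Now let $d=|\delta_G(C)|\ge1$ and $\ell=\lceil\log(2d)\rceil\le L$. Level $\ell$ has exactly one edge with probability
$$d2^{-\ell}(1-2^{-\ell})^{d-1}\ge\tfrac14\cdot\tfrac12.$$
Finally, $1/8-k^{-4}\ge1/10$. ∎

### A.2 The algorithm

On an insertion, the algorithm updates $F$ and the clusters, then the pair forests, then the local partitions, and then the sketches. On a deletion, it adds the edge to $D$ and updates the sketches. At the end it runs the procedure of Section 3.1, discarding any returned pair that has a vertex outside the live groups.

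The procedure performs at most
$$M_{\max}=(2kR+1)^t(2k+2^g)=n^{O(c)}$$
tests. To implement them, choose a field $\mathbb F_{2^b}$ with $2^b\ge M_{\max}n^{c+4}$ and $b=O_c(\log n)$, and draw an independent uniform element $\alpha$. Number the vertex pairs by distinct integers $\operatorname{id}(e)\in[n^2]$. Each vertex $v$ maintains
$$\phi(v)=\sum_{e\ni v}\alpha^{\operatorname{id}(e)},$$
where the sum ranges over present edges. A set $C$ passes the test if $\sum_{v\in C}\phi(v)=0$.

A closed set always passes. For any other fixed set, this sum is a nonzero polynomial in $\alpha$ of degree at most $n^2$. Such a set therefore passes with probability at most $n^2/2^b$.

### A.3 Progress of the contraction

The *reference run* performs the $R$ rounds while ignoring exactly the faulty groups. Its groups always lie inside components of $G$. Call a group *active* if it is not closed.

**Lemma 13.** *Except with probability $n^{-c-2}$, the reference run ignores at most $t$ queries and ends with at most $g$ active groups.*

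*Proof.* Condition on the hash functions of the rounds before round $j$. This fixes the groups at the start of round $j$. Whether a group is faulty or successful depends only on the round-$j$ strings of its outgoing edges. These strings are independent, and every edge leaves at most two groups. So Fact 5 applies.

Let $\Phi_j$ be the number of faulty groups in round $j$. For each live group, take the function equal to $k$ if the group is faulty and to $1$ otherwise. By Lemma 12, its square has expectation at most $1+k^{-2}$. There are at most $2k$ live groups, so
$$\mathbb E\big[k^{\Phi_j}\mid\text{earlier rounds}\big]\le(1+k^{-2})^k\le e^{1/k}.$$
Since $R\le k$, we get $\mathbb E\big[k^{\sum_j\Phi_j}\big]\le e$. Markov's inequality gives
$$\Pr\Big[\sum_j\Phi_j>t\Big]\le e\,k^{-t}\le e\,n^{-c-4}.$$

Next, suppose that round $j$ starts with $a$ active groups, of which $\Sigma$ are successful. For each active group, take the function equal to $1/2$ on success and to $1$ otherwise. Its square has expectation at most $1-3/40$, so $\mathbb E[2^{-\Sigma}]\le e^{-3a/80}$. Hence
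$$\Pr[\Sigma\le a/40]\le2^{a/40}e^{-3a/80}\le e^{-a/80}.$$

Every successful group merges with another active group, and closed groups are unaffected. At most $a-\Sigma/2$ active groups therefore remain after the round.

Except with probability $Re^{-g/80}\le n^{-c-3}$, every round that starts with more than $g$ active groups shrinks their number by a factor of at least $1-1/80$. The number starts at no more than $2k$ and never increases, and $2ke^{-R/80}\le1$. So at most $g$ active groups remain at the end. The two failure probabilities sum to at most $n^{-c-2}$. ∎

### A.4 Fingerprints, correctness, and space

*Proof of Theorem 2.*

**Correctness.** First suppose that the closedness tests are exact. Every set that passes is a union of components, so the output never splits a component. This holds however wrong the merges in the individual runs may be.

Assume the events of Lemmas 10 and 13. The queries ignored by the reference run form a set $J$ of size at most $t$. By induction on the rounds, the run with this $J$ equals the reference run.

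At its end, each closed live group is a component and passes its test. At most $g$ groups fail. Every remaining component in a tree that meets $D$ is a union of these groups, so it is also tested and passes. The other trees of $F$ are components already. The output is therefore correct.

The sets tested by this exact decoder do not depend on $\alpha$. The real decoder behaves identically unless one of these at most $M_{\max}$ tests errs. That has probability at most $M_{\max}n^2/2^b\le n^{-c-2}$. The total failure probability is at most $4n^{-c-2}\le n^{-c}$.

**Space.** The following bounds hold for every outcome of the random choices.

- The forest $F$, the clusters, the set $D$, and the long fingerprints take $O(n\log n)$ bits.
- For each member, a cluster is a node of $r$ pair forests. All pair forests together thus have at most $Pr\cdot n/s=n$ edges and take $O(n\log n)$ bits.
- The local partitions take $O(tn\log k)=O(n\log n)$ bits.
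- The seeds take $O\big((P+Rk^{79})\log n\big)$ bits. This is $O(n\log n)$, because $R\le k$ and $k^{80}\le n$.
- The sketches with short names take $nRL\cdot O(\log k)=O(n\log^3k)$ bits.

Paths in the stored forests are found with $O(n\log n)$ bits of workspace. The decoder processes one set $J$ at a time and refines a single output partition as sets pass, which also takes $O(n\log n)$ bits. The total is $O_c(n\log n+n\log^3k)$. ∎
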